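\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cp}{\mathbb C\mathbb P}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hamiltonian characteristic classes by averaging]
{Algebraic independence of Hamiltonian characteristic classes by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by averaging powers of linear forms, of the
theorem of Gal, K\k edra and Tralle on the algebraic independence of
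Hamiltonian characteristic classes of generic coadjoint orbits.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bundle $\pi\colon E\to B$ with simply connected base, whose
fibre is a closed symplectic $2n$-manifold $(M,\omega)$ and whose
structure group is the group $\Ham(M)$ of Hamiltonian diffeomorphisms.
Exactly one class $\Omega\in H^2(E)$ restricts to $[\omega]$ on the
fibre and satisfies $\pi_!(\Omega^{n+1})=0$, where $\pi_!$ is
integration over the fibre. This is the {\em coupling class}
\cite{GLS,LM}. The fibre integrals
$$
\mu_k(E):=\pi_!(\Omega^{n+k})\in H^{2k}(B)
$$
commute with pull-backs, so they come from universal classes
$\mu_k\in H^{2k}(B\Ham(M))$.

Reznikov \cite{R} showed that no polynomial relation holds among
$\mu_2,\ldots,\mu_{n+1}$ when $M=\cp^n$, and he raised the same question
for other coadjoint orbits. Gal, K\k edra and Tralle answered it for
generic orbits. The purpose of this note is to give a simpler proof of
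their result.

\begin{theorem}[{\cite[Theorem 1.1]{GKT}}]\label{T:main}
For a compact semisimple Lie group $G$ with Lie algebra $\g$, put
$$
\K:=\{k\geq 1\mid \pi_{2k}(BG)\otimes\Q\neq 0\}.
$$
Then the classes $\mu_k\in H^{2k}(B\Ham(M_\xi))$, $k\in\K$, of the
coadjoint orbit $M_\xi$ are algebraically independent for all $\xi$ in a
nonempty Zariski open set $A\subset\g^\vee$.
\end{theorem}

The idea is as follows. Up to a constant, $\mu_k$ pulls back to the
average of $\xi^k$ over $G$, viewed as an invariant polynomial on $\g$.
Every form of degree $k$ is a linear combination of the powers $\xi^k$,
so these averages span $H^{2k}(BG)$. Hence a generic one can replace a
generator of the polynomial ring $H^*(BG)$. The same step gives the
following consequence.

\begin{corollary}[{\cite[Corollary 1.2]{GKT}}]\label{C:main}
If $\g$ is simple and not of the form $\mathfrak{so}(4l)$, and
$\xi\in A$, then the pull-backs of the classes $\mu_k$, $k\in\K$,
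generate $H^*(BG)$.
\end{corollary}

\begin{remark}
The proof in \cite{GKT} starts with flag manifolds. It pulls the bundle
$G/T\to BT\to BG$ back to spheres, shows that the cohomology of each
total space is generated in degree two, and finds by polarisation a class
with nonzero top power. It then passes to $\g^\vee$ by means of an
integral formula from \cite{KM} and the openness of algebraic
independence. We keep the integral formula, which we reprove in Lemma
\ref{L:moment}, together with polarisation and the fact that $H^*(BG)$ is
a polynomial ring. Our observation is that these three ingredients
suffice. Maximal tori, the cohomology of flag bundles, bundles over
spheres and the openness argument all drop out.
\end{remark}

\begin{remark}
The closest later work we know is K\k edra's \cite[Section 4]{K}. It
contains a topological counterpart of Lemma \ref{L:span}, again obtained
from the bundle $BT\to BG$. Averaging powers of linear forms is itself a
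classical device. For Weyl groups it occurs in the standard proof of
Chevalley's restriction theorem \cite[\S 23.1]{H1}, and Flatto and Wiener
\cite{F,FW} used power sums over orbits to construct basic invariants of
finite reflection groups.
\end{remark}

The theorem is proved in Section \ref{S:proof}. Section \ref{S:examples},
which the proof does not need, describes the set $A$ explicitly for
$SU(N)$.

\subsection{Conventions}
Cohomology has real coefficients. We take $G$ to be connected, which is
no restriction by Remark \ref{R:connected}. We write $dg$ for the Haar
probability measure and $g\xi$ for the coadjoint action. Elements of
$S(\g^\vee)$ are regarded as polynomials on $\g$. In particular,
$\xi^k$ is the polynomial $X\mapsto\xi(X)^k$.

\section{Proof of the main result}\label{S:proof}

\subsection{Classical facts}
We use two textbook results on a compact connected Lie group $G$.

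\smallskip
(a) {\em The Cartan model} \cite{AB,GS}. Let $G$ act on a closed oriented
manifold $M$, and let $\pi\colon M_G\to BG$ be the associated bundle. The
ring $H^*(M_G)$ is the cohomology of the algebra of equivariant
polynomial maps $\alpha$ from $\g$ to the differential forms on $M$, with
the differential
$$
(d_G\alpha)(X)=d(\alpha(X))-\iota_{X_M}\alpha(X).
$$
Here $X_M$ is the vector field generated by $X$, and linear functions on
$\g$ have cohomological degree two. In particular,
$H^{2k}(BG)=S^k(\g^\vee)^G$. Restriction to the fibre sends $\alpha$ to
$\alpha(0)$, and $\pi_!$ sends $\alpha$ to the polynomial
$X\mapsto\int_M\alpha(X)$.

\smallskip
(b) {\em The cohomology of $BG$} \cite{B}, \cite[\S 15]{FHT}. The ring
$H^*(BG)$ is a polynomial ring on finitely many homogeneous generators of
even degrees. The number of generators in $H^{2k}(BG)$ is the dimension
of $\pi_{2k}(BG)\otimes\Q$.

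\subsection{Averages of powers}
For $\xi\in\g^\vee$ and $k\geq 1$ define
$$
m_k(\xi):=\int_G (g\xi)^k\,dg\ \in\ S^k(\g^\vee)^G=H^{2k}(BG).
$$

\begin{lemma}[cf. {\cite[Section 3]{KM}}]\label{L:moment}
The map $BG\to B\Ham(M_\xi)$ induced by the action pulls $\mu_k$ back to
a nonzero multiple of $m_k(\xi)$.
\end{lemma}

\begin{proof}
Let $M=M_\xi$ have dimension $2n$. Its symplectic form is given by
$\omega_\eta(X_M,Y_M)=\eta([X,Y])$. The functions $H_X(\eta):=\eta(X)$
depend equivariantly on $X$ and satisfy $dH_X=\iota_{X_M}\omega$. Thus
$X\mapsto\omega+H_X$ is $d_G$-closed, and it defines a class
$\Omega\in H^2(M_G)$ which restricts to $[\omega]$. The volume form
$\omega^n$ is invariant, so it is the image of $dg$ under $g\mapsto g\xi$
multiplied by $V:=\int_M\omega^n>0$. By (a),
\begin{align*}
\pi_!(\Omega^{n+k})(X)&=\int_M(\omega+H_X)^{n+k}
=\binom{n+k}{k}\int_M H_X^k\,\omega^n\\
&=\binom{n+k}{k}\,V\,m_k(\xi)(X).
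\end{align*}
For $k=1$ this is an invariant linear form on $\g=[\g,\g]$, hence zero.
So $\Omega$ is the coupling class, and the formula computes $\mu_k(M_G)$.
\end{proof}

\begin{lemma}\label{L:span}
The elements $m_k(\xi)$, $\xi\in\g^\vee$, span $H^{2k}(BG)$.
\end{lemma}

\begin{proof}
The polarisation identity
$$
k!\,\xi_1\cdots\xi_k=\sum_{J\subset\{1,\ldots,k\}}(-1)^{k-|J|}
\Big(\sum_{j\in J}\xi_j\Big)^k
$$
shows that any $u\in S^k(\g^\vee)$ is a finite sum
$u=\sum a_i\eta_i^k$ with $a_i\in\R$ and $\eta_i\in\g^\vee$. If $u$ is
invariant, averaging this equality over $G$ gives
$u=\sum a_i\,m_k(\eta_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Fix generators of $H^*(BG)$ as in (b), and let $r$ be their number. For
each $k\in\K$ choose one generator $u_k$ lying in $H^{2k}(BG)$. The only
monomial of this degree that involves $u_k$ is $u_k$ itself. Therefore
\begin{equation}\label{E:exchange}
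m_k(\xi)=c_k(\xi)\,u_k+q_k(\xi),
\end{equation}
where $c_k(\xi)\in\R$ and $q_k(\xi)$ is a polynomial in the other
generators of cohomological degree at most $2k$. The coefficient
$c_k(\xi)$ depends polynomially on $\xi$, because $m_k(\xi)$ does. It is
not identically zero, since otherwise $u_k$ would lie outside the span of
the $m_k(\xi)$, contrary to Lemma \ref{L:span}. As $\K$ is finite,
$$
A:=\Big\{\xi\in\g^\vee\ \Big|\ \prod_{k\in\K}c_k(\xi)\neq 0\Big\}
$$
is a nonempty Zariski open set.

Let $\xi\in A$. In the list of generators, replace $u_k$ by $m_k(\xi)$
for every $k\in\K$. Solving \eqref{E:exchange} for $u_k$, in order of
increasing $k$, shows that the new list still generates $H^*(BG)$. It has
$r$ members and the ring has transcendence degree $r$, so its members are
algebraically independent. By Lemma \ref{L:moment}, a nontrivial relation
among the classes $\mu_k$, $k\in\K$, would pull back to a nontrivial
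relation among the $m_k(\xi)$. Hence there is none.
\qed

\subsection{Proof of Corollary \ref{C:main}}
For these Lie algebras the generators have pairwise distinct degrees
\cite[\S 3.7]{H2}. Thus all of them are replaced in the argument above.
\qed

\begin{remark}\label{R:connected}
A disconnected group has the same $\g$ and $\K$ as its identity component
$G_0$, and $M_\xi$ is then a finite union of $G_0$-orbits. Let $G_0$ act
as usual on the component of $\xi$ and trivially on the others. With the
coupling class normalised on each component, the trivial components
contribute nothing to $\mu_k$ for $k\geq 1$. So the proof goes through
with $G_0$ in place of $G$.
\end{remark}

\section{Examples}\label{S:examples}

\subsection{The set $A$ for $SU(N)$}
Identify both $\mathfrak{su}(N)$ and its dual with the space of traceless
Hermitian matrices, paired by $\xi(X)=\tr(\xi X)$. We have
$\K=\{2,\ldots,N\}$, and we take $u_k(X)=\tr X^k$. Let $d\eta$ be the
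invariant probability measure on $M_\xi$.

\begin{proposition}\label{P:su}
For $k=2,\ldots,N$ the coefficient in \eqref{E:exchange} is
$$
c_k(\xi)=(k-1)!\int_{M_\xi}\eta_{12}\,\eta_{23}\cdots\eta_{k1}\,d\eta .
$$
The pull-backs of $\mu_2,\ldots,\mu_N$ to $BSU(N)$ are algebraically
independent if and only if none of these integrals vanishes.
\end{proposition}

\begin{proof}
The polynomial identity \eqref{E:exchange} extends to all traceless
complex matrices. Evaluate it at $Z=E_{21}+\cdots+E_{k,k-1}+E_{1k}$,
where the $E_{ij}$ are the matrix units. Since $\tr Z^j=0$ for $0<j<k$
and $\tr Z^k=k$, we get
$$
k\,c_k(\xi)=\int_{M_\xi}(\eta_{12}+\eta_{23}+\cdots+\eta_{k1})^k\,d\eta .
$$
Conjugation by a diagonal unitary matrix preserves $d\eta$. Hence a
monomial $\eta_{12}^{a_1}\cdots\eta_{k1}^{a_k}$ has integral zero unless
its exponents are equal. The only such monomial in the expansion is
$\eta_{12}\cdots\eta_{k1}$, with coefficient $k!$. This proves the
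formula.

Independence for $\xi\in A$ was shown in Section \ref{S:proof}. If
$c_k(\xi)=0$, then the $k-1$ elements $m_2(\xi),\ldots,m_k(\xi)$ lie in
$\R[u_2,\ldots,u_{k-1}]$, so they are dependent.
\end{proof}

These integrals are known in random matrix theory, where they serve as
finite-dimensional versions of free cumulants; see Lacroix--Zuber
\cite{LZ}.

\begin{example}
The space $\cp^{N-1}$ is the orbit formed by the matrices
$\eta=vv^*-\frac1N I$, where $v\in\mathbb C^N$ is a unit vector. Here
$\eta_{12}\cdots\eta_{k1}=|v_1\cdots v_k|^2$, so every $c_k$ is positive.
This recovers Reznikov's theorem.
\end{example}

\subsection{Orbits outside $A$}
If $-\xi\in M_\xi$, then $m_k(\xi)=m_k(-\xi)=(-1)^k m_k(\xi)$, so the
pull-back of $\mu_k$ to $BG$ vanishes for every odd $k$. This applies to
the grassmannian of $l$-planes in $\mathbb C^{2l}$ for $l\geq 2$, and to
the flag manifold of $SU(3)$ through $\operatorname{diag}(1,0,-1)$. The
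case $k=3$ was found in \cite[Section 3]{GKT}. The argument does not
decide whether these classes vanish in $H^*(B\Ham(M_\xi))$.

\end{document}
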